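# A short proof of the Sinestrari–Weng theorem on constrained capillary flows by powers of the mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinestrari and Weng proved that the volume preserving and area preserving $H^\alpha$-flows deform every strictly convex capillary hypersurface in a half-space, with contact angle at most $\pi/2$, to a spherical cap. We give a short proof of the full theorem. All curvature bounds come from two scalar maximum principles, each applied once on the whole time interval. We need no barriers, no tensor maximum principle, no isoperimetric or Minkowski inequality, and no Alexandrov theorem.

## 1. Introduction

Let $n\ge1$, $\alpha>0$, $\theta\in(0,\pi/2]$ and $E=(0,\dots,0,1)\in\mathbb R^{n+1}$. Vectors orthogonal to $E$ are called *horizontal*.

A smooth compact hypersurface $\Sigma\subset\{y_{n+1}\ge0\}$ with boundary in $\{y_{n+1}=0\}$ is *capillary* if its outer normal satisfies $\langle\nu,E\rangle=\cos\theta$ on $\partial\Sigma$. It is *strictly convex* if its principal curvatures $\kappa_i$ are positive and it bounds, together with the hyperplane, a convex body $K$. Put
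$$H=\sum\kappa_i,\qquad \ell=1-\cos\theta\,\langle\nu,E\rangle .$$
The volume and the capillary area are
$$V=|K|,\qquad W=|\Sigma|-\cos\theta\,|K\cap\{y_{n+1}=0\}|=\int_\Sigma\ell .$$
We consider capillary hypersurfaces $\Sigma_t$ moving by
$$\partial_tX=(\phi(t)-H^\alpha)(\nu-\cos\theta\,E),\qquad
\phi=\frac{\int_{\Sigma_t}\ell H^\alpha}{\int_{\Sigma_t}\ell}\quad\text{or}\quad
\phi=\frac{\int_{\Sigma_t}\ell H^{\alpha+1}}{\int_{\Sigma_t}\ell H}.\tag{1}$$

**Theorem** (Sinestrari–Weng [SW]). *Let $\Sigma_0$ be a smooth strictly convex capillary hypersurface. Then (1) has a unique smooth solution $\Sigma_t$, which is a strictly convex capillary hypersurface for all $t\in[0,\infty)$. As $t\to\infty$, it converges smoothly to a spherical cap with contact angle $\theta$. The cap has the volume of $\Sigma_0$ for the first choice of $\phi$, and the capillary area of $\Sigma_0$ for the second.*

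As usual, solutions are families of hypersurfaces up to reparametrization. They are smooth for $t>0$ and of class $C^{2+\gamma,1+\gamma/2}$ up to $t=0$. (Smoothness at $\partial\Sigma_0\times\{0\}$ would require compatibility conditions that the theorem does not assume.)

### Previous results

For closed hypersurfaces the result is due to Huisken [Hu] and McCoy [Mc] when $\alpha=1$, and to Sinestrari [Si] for all $\alpha>0$. Bertini and Sinestrari [BS] simplified and extended that proof, and Andrews and Wei [AW] treated the higher mean curvatures. To my knowledge, the only previous proof of the capillary theorem is the one in [SW], which follows the scheme of [BS].

### What is new

The contribution is the proof, which rests on two observations.

1. **Tso's estimate works about the moving centroid.** The centroid has speed at most $C\max H^\alpha$, and an error of this size is already present in Tso's computation. So the barriers and short time windows of [BS, AW, SW] are unnecessary.
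2. **One scalar estimate gives both convexity and the lower bound for $H$.** We bound the sum $\sigma$ of the principal radii uniformly in time. The stationary case of the same inequality identifies the limit.

| Step | In [SW] | Here |
|---|---|---|
| Size of $K_t$ | Capillary isoperimetric inequality; pinching of classical and capillary radii | Slicing (Lemma 2) |
| $H\le C$ | Shrinking caps as barriers; ODE comparison on overlapping time windows | One maximum principle (Proposition 4) |
| Convexity and $H\ge c$ | Tensor maximum principle with boundary; capillary Minkowski inequality; a second Tso-type estimate | One maximum principle (Proposition 5) |
| Higher regularity | Fully nonlinear oblique derivative theory | Linear estimates (Section 6) |
| Shape of the limit | Alexandrov–Wente theorem | Lemma 1(c) |

Several ingredients are borrowed. The test function of Proposition 4 is Tso's [Ts], in the capillary form used in [SW]. The monotonicity computation and the use of $\phi\ge b>0$ as a good term follow [BS]. The concavity of $1/H$ in the radii is used as in [AMZ]. The sum of the radii, and its boundary derivative, appear in [HHI] for capillary Gauss curvature flows. Lemma 3 is the reflection method of Chow and Gulliver [CG], also used in [Mc, AW, SW]. We state it in a form that also shows that the centre of the limit is unique.

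## 2. The scalar equation

Let $S=\{x\in\mathbb S^n:x_{n+1}\ge\cos\theta\}$, with round metric $g$, connection $\nabla$ and outer conormal $\mu$. Write $r[f]=\nabla^2f+fg$.

We use the standard Gauss map parametrization [MWWX, Lemmas 2.2, 2.4 and Proposition 2.6]. The Gauss map of a strictly convex capillary hypersurface is a diffeomorphism onto $S$. Its inverse is $Y=\nabla u+ux$, where $u(x)=\max_{y\in K}\langle y,x\rangle$ is the support function. The eigenvalues of $r=r[u]$ are the radii $1/\kappa_i$, and
$$r[u]>0\ \text{ on }S,\qquad u_\mu=\cot\theta\;u\ \text{ on }\partial S.\tag{2}$$
Conversely, every smooth $u$ satisfying (2) arises in this way.

On $S$ we have $\ell=1-\cos\theta\,x_{n+1}\in[1-\cos\theta,1]$. For horizontal $z$, both $\ell$ and $\langle z,x\rangle$ satisfy the boundary condition in (2), and $r[\ell]=g$, $r[\langle z,x\rangle]=0$. The spherical caps with contact angle $\theta$ have support functions $\rho\ell+\langle z,x\rangle$, with $\rho>0$ and $z$ horizontal.

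Put $F=H^\alpha=(\operatorname{tr}r^{-1})^\alpha$ and $v=u/\ell$. The normal speed in (1) is $\ell(\phi-F)$, so the flow becomes
$$v_t=\phi-F\ \text{ on }S,\qquad v_\mu=0\ \text{ on }\partial S.\tag{3}$$
In particular $F_\mu=0$ for $t>0$. Conversely, (3) gives
$$Y_t=(\phi-F)(x-\cos\theta\,E)-\ell\nabla F.$$
The last term is tangent to $\Sigma_t$ and to $\partial\Sigma_t$, so a reparametrization turns this into (1).

By standard local theory (Proposition 6(i)), problem (3) has a unique solution with $r>0$ on a maximal interval $[0,T)$. Starting from a slightly later time, we may assume it is smooth on $S\times[0,T)$. Below, $c$ and $C$ are positive constants independent of time.

### Evolution equations

Set
$$a^{ij}=-\frac{\partial F}{\partial r_{ij}}=\alpha H^{\alpha-1}(r^{-2})^{ij},\qquad A=\operatorname{tr}a,\qquad\sigma=\operatorname{tr}r .$$
Since $\sum\kappa_i^2\ge H^2/n$,
$$a^{ij}r_{ij}=\alpha F,\qquad A\ge\frac\alpha nHF.\tag{4}$$
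Because $r_{ij}[\ell f]=\ell f_{ij}+\ell_if_j+\ell_jf_i+fg_{ij}$, we can define
$$\mathcal Lf:=f_t-a^{ij}(\ell f_{ij}+2\ell_if_j)=f_t-a^{ij}r_{ij}[\ell f]+Af .$$
From (3), (4) and $F_t=-a^{ij}r_{ij}[\ell(\phi-F)]$ we read off
$$\mathcal Lv=\phi-(1+\alpha)F+Av,\qquad\mathcal LF=A(F-\phi).\tag{5}$$

### The maximum principle

Suppose $f_\mu\le0$ on $\partial S$. Then $\nabla f=0$ and $\nabla^2f\le0$ at every local maximum of $f$, even on $\partial S$. Indeed, $f_\mu\ge0$ at a boundary maximum, so the gradient vanishes there. The Hessian is then nonpositive on inward directions, hence on all directions.

Consequently $\mathcal Lf\ge0$ at any maximum point of $f$ over $S\times[0,t_1]$ with $t>0$.

### The sum of the radii

**Lemma 1.** *Let $u$ be smooth and satisfy (2), with $F_\mu=0$ on $\partial S$. Then:*

(a) $\ \Delta F\ge-a^{ij}\sigma_{ij}+A\sigma-n\alpha F+|\nabla F|^2/F$.

(b) $\ \sigma_\mu\le0$ *on* $\partial S$.

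(c) *If $H$ is constant, then $u$ is the support function of a spherical cap.*

*Proof.* Work in an orthonormal basis that diagonalizes $r$ at the given point. The tensor $\nabla r$ is totally symmetric, and commuting derivatives on the unit sphere gives
$$\Delta r_{ij}=\sigma_{ij}+nr_{ij}-\sigma g_{ij}.\tag{6}$$

(a) Differentiating $H=\operatorname{tr}r^{-1}$ gives $\nabla_kH=-\sum_i\kappa_i^2\nabla_kr_{ii}$ and
$$\Delta H+\sum_i\kappa_i^2\Delta r_{ii}=2\sum_{i,j,k}\kappa_i^2\kappa_j(\nabla_kr_{ij})^2\ge2\sum_{i,k}\kappa_i^3(\nabla_kr_{ii})^2\ge\frac{2|\nabla H|^2}H,$$
where the last step is Cauchy–Schwarz. Hence
$$\Delta F\ge-a^{ij}\Delta r_{ij}+\alpha(\alpha+1)H^{\alpha-2}|\nabla H|^2\ge-a^{ij}\Delta r_{ij}+\frac{|\nabla F|^2}F .$$
Now insert (6) and use (4).

(b) For $\xi$ tangent to $\partial S$ we have $\nabla_\xi\mu=\cot\theta\,\xi$. Differentiating $u_\mu=\cot\theta\,u$ along $\xi$ therefore gives $r(\xi,\mu)=0$, and we may take $e_n=\mu$. Differentiating $r(\xi,\mu)=0$ along $\partial S$ gives
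$$\nabla_nr_{ii}=\nabla_ir_{in}=\cot\theta\,(r_{nn}-r_{ii})\qquad(i<n).$$
Since $H_\mu=0$ and $\cot\theta\ge0$,
$$\sigma_\mu=\sigma_\mu+r_{nn}^2H_\mu=\cot\theta\sum_{i<n}\Big(1-\frac{r_{nn}^2}{r_{ii}^2}\Big)(r_{nn}-r_{ii})\le0 .$$

(c) At a maximum of $\sigma$, parts (a) and (b) give $A\sigma\le n\alpha F$, so $H\sigma\le n^2$ by (4). As $H$ is constant, this inequality holds everywhere. But $H\sigma=\sum\kappa_i\sum\kappa_i^{-1}\ge n^2$, with equality only when all $\kappa_i$ agree. Thus $r[u-\rho\ell]=0$ with $\rho=n/H$, and so $u-\rho\ell=\langle z,x\rangle$ for some $z$. The boundary condition makes $z$ horizontal. ∎

## 3. Size and position

The first variation formulas are
$$V'=\int_{\Sigma_t}\ell(\phi-F),\qquad W'=\int_{\Sigma_t}\ell H(\phi-F).$$
In $W'$ the two boundary terms, $\pm\sin\theta\cos\theta\int_{\partial\Sigma_t}(\phi-F)$, have cancelled. With $\lambda=\phi^{1/\alpha}$ we obtain
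$$\mathcal D:=\lambda V'-W'=\int_{\Sigma_t}\ell\,(H-\lambda)(H^\alpha-\lambda^\alpha)\ge0.\tag{7}$$
The first choice of $\phi$ gives $V'=0$, and the second gives $W'=0$. In both cases $V'\ge0\ge W'$. Hence
$$V\ge V(0),\qquad|\partial K_t|\le2|\Sigma_t|\le\frac{2W(0)}{1-\cos\theta}=:P .$$

Let $p(t)$ be the centroid of $K_t$, and let $z(t)$ be its horizontal projection.

**Lemma 2.** *There are $\varepsilon,R>0$ with $B_{2\varepsilon}(p)\subset K_t\subset B_R(p)$ for all $t$. Moreover $|p'|\le C\max_SF(\cdot,t)$.*

*Proof.* Let $d$ be the distance to a supporting hyperplane of $K_t$. Every hyperplane section of $K_t$ has area at most $P$, so $d\ge V/(2P)$ on at least half of the volume of $K_t$. Since $d(p)$ is the mean of $d$ over $K_t$, we get $d(p)\ge\delta:=V/(4P)$. Thus $B_\delta(p)\subset K_t$, and we take $2\varepsilon=V(0)/(4P)$.

For $y\in K_t$, the body contains a cone of height $|y-p|$ over an $n$-disc of radius $\delta$. So $V\ge c\,\delta^n|y-p|$, which gives $|y-p|\le CP^nV^{1-n}\le C$.

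Finally,
$$p'=\frac1V\int_{\Sigma_t}(X-p)\,\ell\,(\phi-F),$$
and $0<\phi\le\max_S F$. ∎

Since $K_t$ meets the hyperplane, $0\le p_{n+1}\le R$. To control horizontal drift we use the seminorm
$$m(f)=\sup\Big\{\frac{f(x)-f(y)}{|x-y|}:\ x\ne y\in S,\ x_{n+1}=y_{n+1}\Big\}\le C\|f\|_{C^1(S)} .$$

**Lemma 3.** *The function $t\mapsto m(u(\cdot,t))$ is nonincreasing. Moreover $|v|+|\nabla v|\le C$.*

*Proof.* Fix $s<t_1<T$ and put $m=m(u(\cdot,s))$. For a horizontal unit vector $e$, let $x^*=x-2\langle x,e\rangle e$ and
$$\tilde u(x,t)=u(x^*,t)+2m\langle x,e\rangle .$$
This is the support function of a mirror image of $\Sigma_t$, so $\tilde u/\ell$ solves (3) with the same $\phi(t)$.

Consider $f=(u-\tilde u)/\ell$ on $S^+=S\cap\{\langle x,e\rangle\ge0\}$. It is nonpositive at time $s$, vanishes where $\langle x,e\rangle=0$, and satisfies
$$f_t=\bar a^{ij}r_{ij}[\ell f],\qquad f_\mu=0.$$
Here $\bar a>0$ is the average of $a$ over the segment from $r[\tilde u]$ to $r[u]$. At a positive maximum of $\exp(-Nt)f$ on $S^+\times[s,t_1]$ we would have $Nf\le f_t\le f\operatorname{tr}\bar a$, which is impossible for large $N$. Hence $u(x,t)-u(x^*,t)\le m|x-x^*|$ on $S^+\times[s,t_1]$.

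Any two distinct points $x,y\in S$ of equal height satisfy $y=x^*$ and $x\in S^+$ for $e=(x-y)/|x-y|$. This proves the monotonicity.

Now write $z=|z|e$ and take $x=\sin\theta\,e+\cos\theta\,E$. By Lemma 2,
$$C\ge u(x,t)-u(x^*,t)\ge\langle p,x-x^*\rangle-R=2|z|\sin\theta-R .$$
So $K_t$ stays in a fixed ball, and $u^2+|\nabla u|^2=|Y|^2\le C$. ∎

## 4. The two curvature estimates

**Proposition 4.** $H\le C$.

*Proof.* We use the support function about the moving point $z(t)$:
$$w=\frac{u-\langle z,x\rangle}\ell-\varepsilon=\frac{u-\langle p,x\rangle+p_{n+1}x_{n+1}}\ell-\varepsilon .$$
We have $w_\mu=0$. Lemma 2 and $x_{n+1}\ge0$ give $\varepsilon\le w\le C$.

Fix $t_1<T$ and let $M$ be the maximum of $F/w$ on $S\times[0,t_1]$. On this set $F\le CM$, so $|z'|\le CM$ by Lemma 2. By (5) and $r[\langle z,x\rangle]=0$,
$$\mathcal Lw=\phi-(1+\alpha)F-\frac{\langle z',x\rangle}\ell+A(w+\varepsilon)\ge A(w+\varepsilon)-CM .$$
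If $M$ is attained at $t=0$, then $M\le C$. Otherwise $F-Mw$ attains its maximum value $0$ at a point with $t>0$. There,
$$0\le\mathcal L(F-Mw)\le AF-MA(w+\varepsilon)+CM^2=M(CM-\varepsilon A).$$
By (4), $A\ge\frac\alpha nHF\ge\frac{\alpha\varepsilon}nHM$ at this point. So $H\le C$ there, and again $M\le C$. As $t_1$ is arbitrary, $F\le C$ on $S\times[0,T)$. ∎

It follows that
$$\phi\ge b>0\tag{8}$$
for a constant $b$. Indeed, since $H\le C$ and $|\Sigma_t|\le C$, both definitions in (1) give $\phi\ge c\int_{\Sigma_t}H^{n+\alpha}$. By the Gauss map and Hölder's inequality,
$$|S|=\int_{\Sigma_t}\kappa_1\cdots\kappa_n\le\int_{\Sigma_t}H^n\le C\Big(\int_{\Sigma_t}H^{n+\alpha}\Big)^{\frac n{n+\alpha}} .$$

**Proposition 5.** $\sigma\le C$.

*Proof.* By (3),
$$\sigma_t=\operatorname{tr}r[\ell(\phi-F)]=n(\phi-F)-\ell\Delta F-2\langle\nabla\ell,\nabla F\rangle .$$
Insert Lemma 1(a) and use $-2\langle\nabla\ell,\nabla F\rangle\le\ell|\nabla F|^2/F+CF$. Since $|\nabla\ell|\le1$, this gives
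$$\mathcal L\sigma\le n\phi+CF-\ell A\sigma+2A|\nabla\sigma|.\tag{9}$$

Let
$$Q=\sigma-(n+1)v.$$
By Lemma 1(b), $Q_\mu\le0$. Since $v$ is bounded, it suffices to bound $\sigma$ at a maximum point of $Q$ over $S\times[0,t_1]$, and we may assume that $t>0$ there. At such a point $\nabla\sigma=(n+1)\nabla v$ is bounded, by Lemma 3. So (5) and (9) give
$$0\le\mathcal LQ\le-\phi+C_1F-A(\ell\sigma-C_1)$$
for a constant $C_1$. If $\ell\sigma\le2C_1$, we are done. Otherwise (4) and (8) give
$$b+\frac\alpha{2n}\,\ell\,\sigma HF\le C_1F .$$
Both terms on the left are positive. The first shows that $H\ge c$, and the second that $\sigma H\le C$. Hence $\sigma\le C$. ∎

Since $1/\sigma\le\kappa_i\le H$, the two propositions give
$$c\le\kappa_i\le C\qquad\text{on }S\times[0,T).\tag{10}$$

## 5. Proof of the theorem

**Existence and uniqueness.** By Lemma 3, (10) and standard regularity (Proposition 6(ii)), we have $T=\infty$, and all derivatives of $u$ are bounded for $t\ge1$. Any other solution of (1) agrees with this one as long as it is strictly convex. By (10) and continuity, it therefore agrees with it throughout its existence.

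**Every limit is a cap.** Since $\lambda$ and $V$ are bounded and $V'\ge0$, (7) gives $\int_0^\infty\mathcal D\,dt<\infty$. The derivative of $\mathcal D$ is bounded for $t\ge1$, so $\mathcal D\to0$.

Every sequence of times tending to infinity has a subsequence along which $u(\cdot,t)$ converges in $C^\infty(S)$. The limit satisfies (2) by (10), and it has constant $H$ because $\mathcal D\to0$. By Lemma 1(c) it equals $\rho\ell+\langle\zeta,x\rangle$ with $\zeta$ horizontal. The preserved quantity, $V$ or $W$, determines $\rho$.

**The limit is unique.** Observe that $m(\rho\ell+\langle\zeta,x\rangle)=|\zeta|$. Translate the origin horizontally so that one subsequential limit has $\zeta=0$. The monotonicity in Lemma 3 then gives $m(u(\cdot,t))\to0$, so every subsequential limit has $\zeta=0$.

Hence $u(\cdot,t)\to\rho\ell$ in $C^\infty(S)$. The embeddings $Y=\nabla u+ux$ therefore converge smoothly to the cap with the prescribed volume or capillary area. ∎

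## 6. The standard regularity facts

For completeness we derive the two regularity statements used above from the following classical linear estimates.

**(A)** *Parabolic Schauder theory* [LSU, Ch. IV; L1, Ch. IV]. Consider a linear uniformly parabolic equation on $S$ with boundary condition $f_\mu=0$, whose coefficients and right side are bounded in $C^{k+\gamma,(k+\gamma)/2}$. Bounded solutions are then bounded in $C^{k+2+\gamma,(k+2+\gamma)/2}$ away from the initial time. For $k=0$, the problem with zero initial value is uniquely solvable, with the estimate valid up to the initial time.

**(B)** *The Krylov–Safonov estimate* [KS; L1, Ch. VII]. If the coefficients and right side are merely bounded, then bounded classical solutions are bounded in $C^{\gamma,\gamma/2}$ away from the initial time, for some $\gamma\in(0,1)$. Near $\partial S$ this is the interior estimate, applied to the even reflection of $f$ in polar coordinates.

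**(C)** *The Schauder estimate in divergence form* [L2, Ch. 5]; see also [Vi]. Let $\operatorname{div}(J\,Df+q)=0$ in a ball, or in a half-ball with $(J\,Df+q)_n=0$ on its flat side $\{y_n=0\}$. Suppose that $J$ is uniformly positive definite, that $J$ and $q$ are bounded in $C^\gamma$, and that $f$ is bounded. Then $f$ is bounded in $C^{1,\gamma}$ on the concentric ball or half-ball of half the radius.

**Proposition 6.**

(i) *For smooth initial data satisfying (2), problem (3) has a unique solution with $r>0$ on a maximal interval $[0,T)$. It is smooth for $t>0$.*

(ii) *If $|v|+|\nabla v|\le C$ and (10) holds, then $T=\infty$ and all derivatives of $v$ are bounded for $t\ge1$.*

*Proof.* (i) The area element of $\Sigma$ is $\det r$ times that of $S$. So the linearization of $\phi-F$ at the initial datum has the form
$$f\mapsto a^{ij}r_{ij}[\ell f]+\int_S\beta^{ij}r_{ij}[\ell f],$$
with $\beta$ smooth. After an integration by parts, the nonlocal term is bounded by $C\|f\|_{C^1}$, so it is of lower order. The usual contraction argument based on (A) therefore gives a unique short-time solution in $C^{2+\gamma,1+\gamma/2}$.

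For higher regularity, work on a time interval of length at most one, starting at $t_0$. Put $\Phi(t)=\int_{t_0}^t\phi$. Then $f=v-\Phi$ solves the local problem
$$f_t=-F\big(r[\ell f]+\Phi(t)g\big),\qquad f_\mu=0,$$
and $\Phi$ always has one more time derivative than $\nabla^2f$. So the usual bootstrap with (A) applies. It gives smoothness for $t>0$. When $r\ge cg$, it also turns a $C^{2+\gamma,1+\gamma/2}$ bound into bounds on all derivatives at later times.

(ii) We first obtain a uniform $C^{2+\gamma,1+\gamma/2}$ bound away from $t=0$. By (10), the equation $\mathcal LF=A(F-\phi)$ is uniformly parabolic, with bounded coefficients and right side. By (B), $H$ is bounded in $C^\gamma(S)$.

By (10), the Gauss map is uniformly bi-Lipschitz, and $\Sigma_t$ is covered by graphs of uniformly $C^2$-bounded functions $h$ over domains of a fixed size. In the interior these domains are balls. At the boundary they are half-balls in vertical hyperplanes, with $y_n$ denoting the height. With $G(\xi)=\xi/\sqrt{1+|\xi|^2}$,
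$$\operatorname{div}G(Dh)=-H,\qquad G_n(Dh)=-\cos\theta\ \text{ on }\{y_n=0\}.$$
For $j<n$, apply (C) to $f=\partial_jh$, with $J=DG(Dh)$ and $q=He_j$. This bounds every second derivative of $h$ except $h_{nn}$ in $C^\gamma$, and the equation then bounds $h_{nn}$ in $C^\gamma$. So $v(\cdot,t)$ is bounded in $C^{2,\gamma}(S)$.

Since $v_t$ is bounded, interpolation gives
$$\|v(\cdot,t)-v(\cdot,s)\|_{C^2}\le C|t-s|^{\gamma/(2+\gamma)}.$$
Together with (3), this is the required bound, with a smaller $\gamma$. By the bootstrap in (i), all derivatives are bounded away from $t=0$. If $T$ were finite, the solution would extend smoothly to $t=T$ with $r>0$, and then beyond $T$ by (i). Hence $T=\infty$. ∎
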